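\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{exam}[thm]{EXAMPLE}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cP}{\mathscr P}
\newcommand{\cL}{\mathscr L}
\newcommand{\cC}{\mathscr C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp Propagation of Chaos for All Times\\ in a Quantum Kac Model}
\author{Claude}
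\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Carlen, Carvalho and Loss proved that the Quantum Kac Master Equation propagates chaos at each fixed time. For a finite dimensional single particle space, arbitrary collisions and arbitrary product initial data, we show that the trace norm error in the $k$-particle marginal is at most $Ck/N$, for all $k\le N$ and all times. The order $k/N$ is optimal. We also show that every solution of the Quantum Kac-Boltzmann Equation converges exponentially fast, and we characterize the states $\rho_0$ for which all $\rho_0$-chaotic sequences propagate uniformly in time. As a consequence, the quantum Cercignani conjecture fails in general. In infinite dimension, an ergodic counterexample shows that uniformity in time and convergence to equilibrium can both fail.
\end{abstract}

\leftline{\footnotesize\qquad Mathematics subject classification numbers: 35Q20, 81S22, 82C40}
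\leftline{\footnotesize\qquad Quantum Master Equation, Propagation of Chaos, Approach to Equilibrium}

\section{Introduction}

\subsection{Chaos in classical mean field models}

Kac's model \cite{K56} is a jump process for $N$ velocities in which randomly chosen pairs undergo energy conserving collisions. Kac showed that particles which are asymptotically independent at time zero remain so at each later time, and that their common law solves an equation of Boltzmann type. He wanted to compare the long time behavior of the two evolutions, and this calls for estimates that do not deteriorate with time. Mischler and Mouhot \cite{MM} obtained such estimates for Maxwell molecules and hard spheres. For mean field jump processes on a finite set, Cohen and Huffman \cite{CH} obtained an error of order $1/N$ for all times, assuming that the limiting equation has a unique, exponentially stable steady state.

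A second question is how many particles may be observed at once. Counting the collisions among $k$ tagged particles suggests an error of order $k^2/N$. Lacker \cite{La} found that for a class of diffusions the error in total variation is only of order $k/N$. Lacker and Le Flem \cite{LL} made this uniform in time under log-Sobolev and high temperature assumptions.

We treat both questions for the quantum Kac model of \cite{CCL}. Its limiting equation typically has a continuum of steady states, and some of them may be unstable.

\subsection{The quantum Kac model}

Let $\cH$ be the single particle space and $\cH_N=\cH^{\otimes N}$. Let $h$ be the single particle Hamiltonian, which has compact resolvent. For an operator $X$ on $\cH$ we write $\widehat X=X\otimes\one+\one\otimes X$.

A {\em collision specification} \cite{CCL} is a continuous one-to-one family of unitaries $U$ on $\cH_2$, indexed by a compact metric space, together with a probability measure $\nu$ of full support on that space. The family contains the identity and commutes with $\widehat h$. The family and the measure are invariant under $U\mapsto U^*$ and under conjugation by the swap of the two factors. Let $\cC_2$ be the commutant of the family. The specification is {\em ergodic} if $\cC_2$ consists of the functions of $\widehat h$. Put
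\[
\cQ A=\int UAU^*\dd\nu,\qquad A\star B=\tr_2[\cQ(A\otimes B)] .
\]
Then $\cQ$ is self-adjoint for the trace pairing and commutes with conjugation by the swap.

Let $\cQ_{i,j}$ denote $\cQ$ acting on the factors $i$ and $j$ of $\cH_N$, $N\ge2$. The Quantum Kac Master Equation (QKME) has the solutions
\[
\varrho_N(t)=\cP_{N,t}\varrho_N,\qquad \cP_{N,t}=e^{t\cL_N},\qquad \cL_N=\frac2{N-1}\sum_{i<j}(\cQ_{i,j}-1).
\]
The Quantum Kac-Boltzmann Equation (QKBE) is
\[
\rho'(t)=2\big(\rho(t)\star\rho(t)-\rho(t)\big),\qquad \rho(0)=\rho_0 .
\]
Throughout, a {\em state} is a density matrix, and $\rho(t)$ is the solution of the QKBE starting at the state $\rho_0$. A sequence of permutation symmetric states $\varrho_N$ on $\cH_N$ is {\em $\rho$-chaotic} if, for each $k$, its $k$-particle marginals $\varrho_N^{(k)}$ tend to $\rho^{\otimes k}$.

\begin{thm}[Carlen, Carvalho and Loss \cite{CCL}]\label{old}
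For an ergodic collision specification, if $\{\varrho_N\}$ is $\rho_0$-chaotic, then $\{\varrho_N(t)\}$ is $\rho(t)$-chaotic for each fixed $t$.
\end{thm}

The abstract theory of Paul, Pulvirenti and Simonella \cite{PPS} applies to the QKME. For $\varrho_N=\rho_0^{\otimes N}$ it gives
\begin{equation}\label{pps}
\|\varrho_N^{(k)}(t)-\rho(t)^{\otimes k}\|_1\le Ce^{Ct}\,\frac{k^2}N ,
\end{equation}
which is informative for $k\ll\sqrt N$ and for times up to order $\log N$. Relative entropy estimates for other quantum mean field equations appear in \cite{AC,GLW}. For the QKME itself, Carlen and Loss \cite{CL} computed the spectral gap for a special class of collisions, and Gao and Rouz\'e \cite{GR} studied entropy inequalities.

\subsection{Uniformity in time}

Our main result removes from \eqref{pps} both the dependence on time and one power of $k$.

\begin{thm}[Sharp propagation of chaos for all times]\label{main}
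Let $\dim\cH<\infty$. For every collision specification, ergodic or not, and every state $\rho_0$, there is a constant $C$ such that
\begin{equation}\label{mainbd}
\sup_{t\ge0}\big\|(\cP_{N,t}\rho_0^{\otimes N})^{(k)}-\rho(t)^{\otimes k}\big\|_1\le C\,\frac kN\qquad\text{for all }N\ge2,\ 1\le k\le N .
\end{equation}
\end{thm}

Example~\ref{sharp} gives a matching lower bound for all $2\le k\le N$. Theorem~\ref{main} assumes nothing about the long time behavior of the QKBE, so we must first determine this behavior. Let $S(\rho)=-\tr[\rho\log\rho]$, and let $S(\rho\|\sigma)$ be the relative entropy.

\begin{defi}[Collision invariants]
Let $\dim\cH<\infty$. The space of {\em collision invariants} is $\cI=\{X=X^*:\widehat X\in\cC_2\}$. For a state $\rho$, let $\fM(\rho)$ be the unique maximizer of $S$ among the states $\sigma$ with $\tr[\sigma X]=\tr[\rho X]$ for all $X\in\cI$.
\end{defi}

\begin{thm}[Convergence to equilibrium]\label{conv}
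Let $\dim\cH<\infty$. For every collision specification and every $\rho_0$, there are constants $C,\gamma>0$ and a state $\rho_\infty$ with $\rho_\infty\otimes\rho_\infty\in\cC_2$ such that
\[
\|\rho(t)-\rho_\infty\|_1\le Ce^{-\gamma t}.
\]
If $\rho(t)$ is strictly positive for some $t\ge0$, then $\rho_\infty=\fM(\rho_0)$.
\end{thm}

The next two theorems say how far uniformity in time extends to the other situations covered by Theorem~\ref{old}.

\begin{thm}[General chaotic data]\label{crit}
Let $\dim\cH<\infty$. For any collision specification and any $\rho_0$, the following are equivalent.

\noindent{\it (i)} For every $\rho_0$-chaotic sequence and every $k$,
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\|\varrho_N^{(k)}(t)-\rho(t)^{\otimes k}\|_1=0 .
\]
{\it (ii)} $\rho_\infty=\fM(\rho_0)$.

\noindent In particular, {\it (i)} holds whenever $\rho_0$ is strictly positive.
\end{thm}

Condition {\it (ii)} can fail for ergodic collisions. When it does, so does the quantum Cercignani conjecture formulated in \cite{CCL}; see Section~\ref{cerc}.

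\begin{thm}[Failure in infinite dimension]\label{inf}
There are a Hamiltonian $h$, bounded below and with compact resolvent, an ergodic collision specification, and a state $\rho_0$ with $\tr[\rho_0e^{\beta h}]<\infty$ for all $\beta$, such that $\rho(t)$ has no limit as $t\to\infty$ and
\[
\limsup_{t\to\infty}\big\|(\cP_{N,t}\rho_0^{\otimes N})^{(1)}-\rho(t)\big\|_1\ge\frac9{10}\qquad\text{for every }N\ge2 .
\]
\end{thm}

Theorem~\ref{conv} is a quantum counterpart of the global attractor theorem for detailed balanced reaction networks. For the classical statement see Craciun \cite{Cr}, the persistence theorem of OpenAI \cite{OAI}, and \cite{Lv}. Those results do not cover a matrix valued equation. We observe that the eigenvalues of $\rho(t)$ obey mass action equations whose rates depend on time and may vanish, and we apply to them the barrier construction of \cite{OAI}. The proof of Theorem~\ref{main} then rests on a maximum principle for a generating function, which is explained in Section~\ref{chaos}.

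Except in Section~\ref{infsec}, $d=\dim\cH$ is finite. We write $|X|$ for the Hilbert-Schmidt norm, and take gradients in the real Euclidean space of self-adjoint operators. Constants $C,c>0$ may change from line to line. They never depend on $N$, $k$ or $t$ unless we say so.

\section{The quantum Kac-Boltzmann equation}

We shall often use the weak form of the QKBE,
\begin{equation}\label{weak}
\tr[\rho'X]=\tr[(\rho\otimes\rho)(\cQ-1)\widehat X].
\end{equation}
For $X\in\cI$ it shows that $\tr[\rho(t)X]$ is constant. So is $\tr[\varrho_N^{(1)}(t)X]$ for symmetric $\varrho_N$, because $\cL_N$ annihilates the sum of the $N$ copies of $X$.

\subsection{The range of a solution}

Starting from $\rho_0$, define states $\rho_{n+1}=\frac1{n+1}\sum_{j=0}^n\rho_j\star\rho_{n-j}$. Put $W(s)=\sum_{n\ge0}s^n\rho_n$ for $0\le s<1$. Then $W'=W\star W$, and we obtain Wild's formula \cite{Wi}
\begin{equation}\label{wild}
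\rho(t)=e^{-2t}\,W(1-e^{-2t}).
\end{equation}

\begin{lm}\label{range}
For $t>0$ the range $\cH'$ of $\rho(t)$ is independent of $t$ and contains the range of $\rho_0$. Each $U$ maps $\cH'\otimes\cH'$ onto itself. For each $L\ge1$ there is a $C_L$ such that
\begin{equation}\label{doub}
W(Lt)\le C_L\,\rho(t)\qquad\text{for }0\le t\le 1/(2L).
\end{equation}
\end{lm}

\begin{proof}
By \eqref{wild}, $\cH'$ is the sum of the ranges of the $\rho_n$. Both marginals of $\cQ(\rho\otimes\rho)$ equal $\rho\star\rho=\rho+\rho'/2$, which is supported in $\cH'$. Hence $\cQ(\rho\otimes\rho)$ is supported in $\cH'\otimes\cH'$. The same then holds for each $U(\rho\otimes\rho)U^*$, which proves the invariance.

There is an $n_0$ with $\rho_0+\dots+\rho_{n_0}\ge c\one$ on $\cH'$. On that space we therefore have $W(t)\ge ct^{n_0}\one$ and
\[
W(Lt)\le L^{n_0}W(t)+2(Lt)^{n_0}\one\le C_LW(t).
\]
Finally, $W(t)\le e\rho(t)$, since $t\le1-e^{-2t}$ for $t\le1/2$.
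\end{proof}

Thus $\rho(t)$ and $\cP_{N,t}\rho_0^{\otimes N}$ are unchanged if the collisions are restricted to $\cH'\otimes\cH'$. The restriction preserves the symmetries of $\cQ$. Our proofs use neither $h$ nor the fact that the family of unitaries is one-to-one. {\em Until the end of the proof of Theorem~\ref{main} we may therefore assume that $\rho(t)>0$ for all $t>0$.} We may also assume that $d\ge2$.

\subsection{Persistence}

\begin{lm}[Persistence]\label{pers}
There is a $c>0$ such that $\rho(t)\ge c\one$ for all $t\ge1$.
\end{lm}

The proof glues together linear functions of the eigenvalues, each of which is monotone in a certain region. The induction, and the gluing along a chain of intervals, are those of \cite{OAI}. They simplify for ordered coordinates, and we give the details.

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\rho(t)$, and let $s_j=\lambda_j+\dots+\lambda_d$. Suppose that the lemma is false. For small $\eps>0$, let $t_\eps>1$ be the first time after $1$ at which $\lambda_d=\eps$. On $[1,t_\eps]$ write $s_j=\eps^{p_j}$, so that $0=p_1\le\dots\le p_d\le1$. For $r=(r_1,\dots,r_j)$ with $2\le j\le d$ and $0=r_1\le\dots\le r_j\le1$, put
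\[
\ell_r=\sum_{i=2}^j(r_i-r_{i-1})s_i,\qquad O(r,\eta)=\{t\in[1,t_\eps]:|p_i(t)-r_i|<\eta\text{ for }i\le j\}.
\]

{\em Claim. For each such $r$ there is an $\eta>0$ and, for all small $\eps$, a continuous and locally nondecreasing function $F_r$ on $O(r,\eta)$, such that $F_r=\ell_r+o(s_j)$ uniformly as $\eps\to0$.}

\smallskip
We use downward induction on $j$. For $j=d$, $\ell_r=\sum r_i\lambda_i$ is the minimum of $\sum r_i\langle\psi_i,\rho\psi_i\rangle$ over orthonormal bases. It is therefore Lipschitz in $t$. Wherever it is differentiable, its derivative is $\sum r_i\langle\psi_i,\rho'\psi_i\rangle$ for an ordered eigenbasis $\{\psi_i\}$ of $\rho(t)$. The matrix
\[
q_{ab,mn}=\int|\langle\psi_a\otimes\psi_b,U\,\psi_m\otimes\psi_n\rangle|^2\dd\nu
\]
is symmetric and stochastic, so \eqref{weak} gives, almost everywhere,
\begin{equation}\label{massaction}
\ell_r'=\frac12\sum_{a,b,m,n}q_{ab,mn}\,(r_a+r_b-r_m-r_n)(\lambda_m\lambda_n-\lambda_a\lambda_b).
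\end{equation}
Choose $5\eta$ smaller than every positive number of the form $r_a+r_b-r_m-r_n$. Since $s_i/d\le\lambda_i\le s_i$, positivity of such a number implies $\lambda_a\lambda_b\le d^2\eps^\eta\lambda_m\lambda_n$ on $O(r,\eta)$. For small $\eps$ every term of \eqref{massaction} is then nonnegative, and we take $F_r=\ell_r$.

Now let $j<d$. For $a\in[r_j,1]$, the claim for $(r,a)$ provides a number $\eta_a$. Let $I_a=(a-\eta_a,a+\eta_a)$. If $r_j=1$, take $F_r=F_{(r,1)}$ and $\eta=\eta_1$. Otherwise there is a chain
\[
r_j=a_0<b_0<a_1<\dots<b_{n-1}<a_n=1,\qquad b_m\in I_{a_m}\cap I_{a_{m+1}} .
\]
Indeed, the set of points $a$ that can be reached from $r_j$ by such a chain contains its supremum, and the supremum cannot be less than $1$. Choose $\eta\le\min_m\eta_{a_m}$ with $r_j+\eta<b_0$. On the part of $O(r,\eta)$ where $p_{j+1}\in I_{a_m}$, define
\[
G_m=F_{(r,a_m)}-\sum_{l<m}(a_{l+1}-a_l)\eps^{b_l}.
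\]
For small $\eps$ the zones $\frac12\eps^{b_m}\le s_{j+1}\le2\eps^{b_m}$ are disjoint. In the $m$th zone both $G_m$ and $G_{m+1}$ are defined, and
\[
G_{m+1}-G_m=(a_{m+1}-a_m)(s_{j+1}-\eps^{b_m})+o(\eps^{b_m}).
\]
So $\min(G_m,G_{m+1})$ equals $G_m$ near the upper end of this zone and $G_{m+1}$ near its lower end.

Let $F_r$ be this minimum in the $m$th zone. Let it be $G_0$ above zone $0$, $G_m$ between zones $m-1$ and $m$, and $G_n$ below zone $n-1$. This defines $F_r$ on all of $O(r,\eta)$, because $r_j-\eta<p_j\le p_{j+1}\le1$ there. The function $F_r$ is continuous and locally nondecreasing. Moreover $G_0-\ell_r=o(s_{j+1})=o(s_j)$. Wherever a $G_m$ with $m\ge1$ is used, $G_m-\ell_r=O(\eps^{b_0})=o(s_j)$. The claim follows.

We now show, by upward induction on $j$, that $\max_{[1,t_\eps]}p_j\to0$. This is trivial for $j=1$. Suppose that it holds below $j$, but that $\max p_j\ge2a>0$ along a sequence $\eps\to0$. Apply the claim to $r=(0,\dots,0,a)$, taking $\eta\le a$. Since $p_j(1)\to0$, there is a time interval in $O(r,\eta)$ across which $p_j$ passes from $a-\eta/2$ to $a+\eta/2$. Across this interval $F_r=(a+o(1))s_j$ decreases, which is impossible. For $j=d$, the conclusion contradicts $p_d(t_\eps)=1$.
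\end{proof}

\subsection{The linearized equation and convergence to equilibrium}

Let $\cI^\perp$ be the orthogonal complement of $\cI$. Its elements are traceless, since $\one\in\cI$. The next lemma is a variant of the dissipativity of the linearized QKBE proved in \cite{CCL}.

\begin{lm}[Linear stability]\label{lin}
Let $M>0$ be a state with $M\otimes M\in\cC_2$, and let $\cK Y=2(M\star Y+Y\star M-Y)$. Let $a(t)$ be bounded and tend to zero. There are $C,\gamma>0$ such that every $C^1$ curve $Y(t)\in\cI^\perp$ with $|Y'-\cK Y|\le a(t)|Y|+b$, where $b\ge0$ is any constant, satisfies
\[
|Y(t)|\le C\big(e^{-\gamma t}|Y(0)|+b\big).
\]
\end{lm}

\begin{proof}
Write $Y=\frac12(MX+XM)$, and define an inner product by $\langle Y,\tilde Y\rangle_*=\tr[X\tilde Y]$. For traceless $Y$,
\begin{align*}
\langle Y,\cK Y\rangle_*&=\tr[(M\otimes Y+Y\otimes M)(\cQ-1)\widehat X]=\re\tr[(M\otimes M)\widehat X\,(\cQ-1)\widehat X]\\
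&=-\frac12\int\tr[(M\otimes M)(\widehat X-U\widehat XU^*)^2]\dd\nu .
\end{align*}
This vanishes only if $X\in\cI$. For $Y\in\cI^\perp$ that forces $\langle Y,Y\rangle_*=0$. Hence $\langle Y,\cK Y\rangle_*\le-2\gamma\|Y\|_*^2$ on $\cI^\perp$ for some $\gamma>0$. It follows that $\frac{\rm d}{{\rm d}t}\|Y\|_*\le(Ca(t)-2\gamma)\|Y\|_*+Cb$ almost everywhere, and Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
By \eqref{weak} with $X=\log\rho$,
\[
\frac{\rm d}{{\rm d}t}S(\rho(t))=\int S\big(\rho\otimes\rho\,\big\|\,U(\rho\otimes\rho)U^*\big)\dd\nu\ge0 .
\]
The right side is integrable in $t$, and it is a continuous function of $\rho>0$. By Lemma~\ref{pers}, $\rho(t)$ therefore has a limit point $M>0$ at which it vanishes. Thus $M\otimes M\in\cC_2$, that is, $\log M\in\cI$.

If a state $\sigma$ gives the invariants the same expectations as $\rho_0$, and hence as $M$, then $S(\sigma\|M)=S(M)-S(\sigma)$. This shows that $M=\fM(\rho_0)$, the invariants being those of the collisions restricted to $\cH'\otimes\cH'$. It also shows that $S(\rho(t)\|M)$ decreases to zero, so $\rho(t)\to M$. Finally, $Y=\rho-M$ lies in $\cI^\perp$ and satisfies $Y'=\cK Y+2Y\star Y$. Apply Lemma~\ref{lin} with $a(t)=C|Y(t)|$ and $b=0$.
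\end{proof}

\section{Propagation of chaos}\label{chaos}

In this section $\varrho_N(t)=\cP_{N,t}\rho_0^{\otimes N}$ and $M=\rho_\infty$. All the marginals of $\varrho_N(t)$ are encoded in the polynomial
\[
Z_t(A)=\tr[\varrho_N(t)A^{\otimes N}],
\]
where $A$ is an operator on $\cH$. The main step is the following inequality of Bernstein type.

\begin{thm}[Generating function bound]\label{gen}
There are $C$ and $r\in(0,1)$ such that, for all $N\ge2$, all $t\ge0$ and all self-adjoint $X$ with $|X|\le r$,
\begin{equation}\label{genbd}
\log Z_t(\one+X)\le C+N\tr[\rho(t)(X+CX^2)].
\end{equation}
\end{thm}

Here is the plan. The function $N^{-1}\log Z_t$ solves a Hamilton-Jacobi equation up to a covariance term. This term is $O(1/N)$ at any point where a smooth function touches the graph from above. We may therefore compare $N^{-1}\log Z_t$ with smooth supersolutions. Polynomial supersolutions, with a barrier added, suffice for bounded times. For large times the errors must not accumulate, although there is no dissipation in the directions $\cI$. A weighted $L^\alpha$ norm with slowly increasing $\alpha$ achieves this. Cauchy's estimates then turn \eqref{genbd} into \eqref{mainbd}.

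Hamilton-Jacobi equations for logarithmic generating functions are a familiar tool for classical systems; see \cite{FK,BGSS}. Controlling the error term by a Hessian is an idea used, for instance, in \cite{Mo}.

\subsection{A maximum principle}

Define
\[
B(A)=(\cQ-1)(A\otimes A),\qquad \Lambda(A,P)=\tr[(P\otimes P)B(A)].
\]

\begin{lm}[Touching lemma]\label{touch}
Let $\Phi$ be $C^2$, and let $\log Z_t-N\Phi$ have a local maximum at a self-adjoint $A$ with $\frac12\le A\le2$. Then $|\nabla\Phi(A)|\le2$ and
\[
\big|\partial_t\log Z_t(A)-N\Lambda(A,\nabla\Phi(A))\big|\le C\big(1+\|\nabla^2\Phi(A)\|\big)\,|B(A)|,
\]
where $C$ depends only on $d$.
\end{lm}

\begin{proof}
Write $\varrho=\varrho_N(t)$ and $Z=Z_t(A)$. Define $P\ge0$ on $\cH$ and $R\ge0$ on $\cH_2$ by
\[
\tr[PY]=Z^{-1}\tr[\varrho\,(Y\otimes A^{\otimes(N-1)})],\qquad \tr[RF]=Z^{-1}\tr[\varrho\,(F\otimes A^{\otimes(N-2)})].
\]
Then $\tr[PA]=\tr[R(A\otimes A)]=1$, so $\tr P\le2$ and $\tr R\le4$. By the symmetry of $\varrho$,
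\begin{gather*}
\partial_t\log Z=N\tr[RB(A)],\qquad \nabla\log Z=NP,\\
\nabla^2\log Z[Y,Y]=N^2\tr[(R-P\otimes P)(Y\otimes Y)]-N\tr[R(Y\otimes Y)].
\end{gather*}
At the maximum, $P=\nabla\Phi$ and $\nabla^2\log Z\le N\nabla^2\Phi$. On the other hand,
\[
\nabla^2\log Z[Y,Y]+N\tr[PYA^{-1}Y]\ge0 .
\]
Indeed, the left side is the variance of $\sum_i(A^{-1/2}YA^{-1/2})_i$ in the state $Z^{-1}(A^{1/2})^{\otimes N}\varrho\,(A^{1/2})^{\otimes N}$. The two bounds give
\[
\big|\tr[(R-P\otimes P)(Y\otimes Y)]\big|\le CN^{-1}(1+\|\nabla^2\Phi\|)|Y|^2 .
\]
Since $R-P\otimes P$ commutes with the swap, polarization yields $|R-P\otimes P|\le CN^{-1}(1+\|\nabla^2\Phi\|)$, and the lemma follows.
\end{proof}

We combine this with a standard fact. If $w_t(X)$ and $\partial_tw_t(X)$ are jointly continuous and $X$ ranges over a compact set, then $\max_Xw_t(X)$ is locally Lipschitz in $t$. For almost every $t$, its derivative is the value of $\partial_tw_t$ at any maximizer.

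\subsection{Bounded time intervals}

\begin{lm}\label{finite}
{\it (i)} For each $T$ there is a $K$ such that, for $t\le T$ and $|X|\le\frac12$,
\begin{equation}\label{subg}
\log Z_t(\one+X)\le K+N\big(\tr[\rho(t)X]+K|X|^2\big).
\end{equation}
{\it (ii)} There is a $t_0>0$ such that \eqref{genbd} holds for $t\le t_0$ and $|X|\le\frac18$.
\end{lm}

\begin{proof}
Let $A=\one+X$ with $|X|\le\frac12$, let $L\ge2$ be a constant to be chosen, and set
\[
\Phi_t(A)=\tr[\rho(t)X]+\tr[\sigma(t)X^2]+\chi_t(X),\qquad\chi_t(X)=\psi(e^{Lt}|X|).
\]
For {\it (i)} take $\sigma=0$ and $\psi(s)=4s^2$. For {\it (ii)} take $T=t_0=1/(2L)$ and
\[
\sigma(t)=e^{Lt}W(Lt),\qquad\psi(s)=64(s-\tfrac14)_+^3 .
\]
In the second case, for $t\le t_0$,
\begin{equation}\label{sigma}
\rho\le\sigma,\qquad\tr\sigma\le4,\qquad\sigma'\ge\tfrac L2(\sigma+\sigma\star\sigma).
\end{equation}

Let $w_t=\log Z_t-N\Phi_t$. Then $w_0\le0$. Also $w_t\le0$ when $|X|=\frac12$, because there $\log Z_t\le N/2$ and $\chi_t\ge1$. We claim that, for large $L$, at every interior maximum of $w_t$,
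\begin{equation}\label{super}
\Lambda(A,\nabla\Phi_t)\le\partial_t\Phi_t .
\end{equation}
Given this, Lemma~\ref{touch} bounds $\partial_tw_t$ at such points by a constant independent of $N$. Hence $w_t$ is bounded above on $[0,T]$, uniformly in $N$. This proves {\it (i)}. It also proves {\it (ii)}, since $\chi_t=0$ for $|X|\le\frac18$, and $\sigma\le C\rho$ by \eqref{doub}.

We turn to \eqref{super}. The constants in the rest of the proof depend only on $d$. We have $\nabla\Phi_t=\rho+Y+\nabla\chi_t$ with $Y=\sigma X+X\sigma$. Both $\rho+Y$ and, by Lemma~\ref{touch}, $\nabla\Phi_t$ are bounded. Since $B=B(A)$ satisfies $|B|\le C|X|$,
\[
\Lambda(A,\nabla\Phi_t)\le\Lambda(A,\rho+Y)+C|X||\nabla\chi_t|,\qquad\text{while}\qquad\partial_t\chi_t=L|X||\nabla\chi_t| .
\]
By \eqref{weak} and the inequality $X\otimes X\le\frac12\widehat{X^2}$,
\[
\Lambda(A,\rho)\le\tr[\rho'X]+\tr[(\rho\star\rho)X^2].
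\]
In case {\it (i)}, $Y=0$ and $|X||\nabla\chi_t|\ge|X|^2$, so \eqref{super} follows.

In case {\it (ii)}, put $q=\tr[(\sigma+\sigma\star\sigma)X^2]$. Diagonalizing $X$ shows that $(A\otimes A-\one)^2\le4\widehat{X^2}$. Kadison's inequality $(\cQ F)^2\le\cQ(F^2)$ then gives $B^2\le8(\cQ+1)\widehat{X^2}$, so that $\tr[(\sigma\otimes\sigma)B^2]\le Cq$. By the Schwarz inequality and \eqref{sigma},
\[
|\tr[(\rho\otimes Y)B]|\le2\,\tr[\sigma X^2]^{1/2}\,\tr[(\rho\otimes\sigma)B^2]^{1/2}\le Cq,\qquad|Y|^2\le Cq .
\]
As $B$ commutes with the swap,
\[
\Lambda(A,\rho+Y)=\Lambda(A,\rho)+2\tr[(\rho\otimes Y)B]+\tr[(Y\otimes Y)B]\le\tr[\rho'X]+Cq .
\]
Since $\tr[\sigma'X^2]\ge Lq/2$, \eqref{super} holds for large $L$.
\end{proof}

\subsection{A de Finetti estimate}

For large times the comparison takes place in a small ball, and we need a separate estimate on its boundary. We obtain it from the coherent state method of \cite{CKMR,CKR}.

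\begin{lm}\label{definetti}
Let $\{\varrho_N\}$ be any sequence of symmetric states. Let $\rho$ be a state, $\eps>0$, and $\Omega$ the set of states $\sigma$ with $|\sigma-\rho|\le\eps$. There are a probability measure $\pi$ on the states and operators $\tau_N\ge0$ with
\begin{equation}\label{tau}
\tr\tau_N\le1,\qquad\tau_N\le(N+1)^{d^2}\int_\Omega\sigma^{\otimes N}\dd\pi(\sigma),
\end{equation}
that have the following properties.

\noindent{\it (i)} If $\{\varrho_N\}$ is $\rho$-chaotic, then $\|\varrho_N-\tau_N\|_1\to0$.

\noindent{\it (ii)} If the generating functions of the $\varrho_N$ satisfy \eqref{subg} with $\rho$ in place of $\rho(t)$, then $\|\varrho_N-\tau_N\|_1\le Ce^{-cN}$.
\end{lm}

\begin{proof}
Regard $\varrho_N^{1/2}$ as a unit vector $\Psi\in(\cH\otimes\cH)^{\otimes N}$. It purifies $\varrho_N$, and it lies in the symmetric subspace, whose dimension is $D\le(N+1)^{d^2}$. Let ${\rm d}\phi$ be the uniform probability measure on the unit sphere of $\cH\otimes\cH$. Put $\sigma_\phi=\tr_2|\phi\rangle\langle\phi|$, and let $\pi$ be the law of $\sigma_\phi$. By Schur's lemma, $D\int|\phi\rangle\langle\phi|^{\otimes N}\dd\phi$ is the identity on the symmetric subspace. Let $\Theta$ be the part of this integral over $\{\sigma_\phi\in\Omega\}$, so that $0\le\Theta\le\one$.

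Let $\tau_N$ be the partial trace of $|\Theta\Psi\rangle\langle\Theta\Psi|$ over the auxiliary factors. Since $|\Theta\Psi\rangle\langle\Theta\Psi|\le\Theta^2\le\Theta$, \eqref{tau} holds. In terms of the probability measure ${\rm d}\mu_N=D|\langle\phi^{\otimes N},\Psi\rangle|^2\dd\phi$,
\[
\|\varrho_N-\tau_N\|_1\le2\|(\one-\Theta)\Psi\|\le2\,\mu_N(\sigma_\phi\notin\Omega)^{1/2}.
\]

The finite quantum de Finetti theorem \cite{CKMR}, which is proved with this measure, states that $\|\varrho_N^{(2)}-\int\sigma_\phi^{\otimes2}\dd\mu_N\|_1\le C/N$. In case {\it (i)} it follows that $\int|\sigma_\phi-\rho|^2\dd\mu_N\to0$, which suffices.

In case {\it (ii)}, take $A=\one+X$ with $X=(\sigma_\phi-\rho)/(2K+4)$. Then $|X|\le\frac12$ and $A^{-1}\le\one-X+2X^2$. The Schwarz inequality gives
\[
|\langle\phi^{\otimes N},\Psi\rangle|^2\le\tr[\varrho_NA^{\otimes N}]\,\tr[\sigma_\phi A^{-1}]^N\le\exp\Big(K-\frac{N|\sigma_\phi-\rho|^2}{4K+8}\Big).
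\]
Hence $\mu_N(\sigma_\phi\notin\Omega)$ is exponentially small.
\end{proof}

Let $\cV=\{X=X^*:\tr[MX]=0\}$.

\begin{lm}[Boundary estimate]\label{bdry}
For each $\theta>0$ there are $T_0$ and $r_0>0$ with the following property. For each $r\in(0,r_0]$ there is a $C$ such that
\[
\log Z_t(e^X)\le C+\theta rN\qquad\text{for all }N,\ t\ge T_0,\text{ and }X\in\cV\text{ with }|X|=r .
\]
\end{lm}

\begin{proof}
Let $\eps\in(0,1)$, and choose $T_0$ with $|\rho(T_0)-M|\le\eps^2$. By Lemma~\ref{finite}{\it (i)}, we may apply Lemma~\ref{definetti}{\it (ii)} to $\varrho_N(T_0)$, with center $\rho(T_0)$ and radius $\eps^2$. Each $\sigma\in\Omega$ satisfies $\sigma\le e^{C_1\eps^2}M$, where $C_1$ depends only on $M$. The semigroup $\cP_{N,t}$ preserves positivity and trace, and it fixes $M^{\otimes N}$. For $t\ge T_0$, the operator $\tau=\cP_{N,t-T_0}\tau_N$ therefore satisfies
\[
\tr\tau\le1,\qquad\tau\le(N+1)^{d^2}e^{C_1\eps^2N}M^{\otimes N},\qquad\|\varrho_N(t)-\tau\|_1\le Ce^{-c_1N}.
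\]
Let $r\le r_0:=\min(\eps,c_1)$, and put $\beta=\eps/r\ge1$. Then $\tr[Me^{\beta X}]\le1+\eps^2$. By H\"older's inequality for the spectral measure of $(e^X)^{\otimes N}$,
\[
Z_t(e^X)\le\tr[\tau\,(e^{\beta X})^{\otimes N}]^{1/\beta}+Ce^{(r-c_1)N}\le(N+1)^{d^2}e^{(C_1+1)\eps rN}+C .
\]
It suffices to choose $\eps$ so that $(C_1+1)\eps\le\theta/2$.
\end{proof}

\subsection{Large times}

For $A>0$ and $\alpha\ge2$, define
\[
\varphi_\alpha(A)=\frac1\alpha\log\tr[G^\alpha],\qquad G=M^{1/(2\alpha)}AM^{1/(2\alpha)} .
\]
This is the logarithm of the weighted $L^\alpha$ norm used in the theory of quantum hypercontractivity \cite{OZ}. Its gradient is
\begin{equation}\label{grad}
\nabla\varphi_\alpha(A)=\frac{M^{1/(2\alpha)}G^{\alpha-1}M^{1/(2\alpha)}}{\tr[G^\alpha]} .
\end{equation}
For $X\in\cV$, let $[X]$ be the distance from $X$ to $\cI\cap\cV$. Since $B(e^X)=(\cQ-1)e^{\widehat X}$ vanishes for $X\in\cI$,
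\begin{equation}\label{Bsmall}
|B(e^X)|\le C[X]\qquad\text{for }X\in\cV,\ |X|\le1 .
\end{equation}

\begin{lm}\label{norms}
There are $\alpha_0\ge2$, $\delta\in(0,1)$ and $c_0,C_0>0$, depending only on $M$, with the following property. If $\alpha\ge\alpha_0$, $X\in\cV$, $\alpha|X|\le\delta$ and $A=e^X$, then
\begin{equation}\label{phi}
\begin{gathered}
c_0\alpha|X|^2\le\varphi_\alpha(A)\le C_0\alpha|X|^2,\qquad\partial_\alpha\varphi_\alpha(A)\ge c_0|X|^2,\\
|\nabla\varphi_\alpha(A)-M|\le C_0\alpha|X| .
\end{gathered}
\end{equation}
Moreover, with a constant $c>0$ that is uniform for $\alpha$ in bounded sets,
\begin{equation}\label{diss}
\Lambda(A,\nabla\varphi_\alpha(A))\le-c[X]^2 .
\end{equation}
\end{lm}

\begin{proof}
With $u=1/\alpha$ and $\xi=\alpha X$ we have $\varphi_\alpha(e^X)=uf(u,\xi)$, where
\[
f(u,\xi)=\log\tr\exp\Big(\frac1u\log\big(M^{u/2}e^{u\xi}M^{u/2}\big)\Big).
\]
The inner logarithm vanishes at $u=0$, so $f$ is real analytic near $(0,0)$. We have $f(u,0)=0$, and $\nabla_\xi f(u,0)=M$ by \eqref{grad}. On $\cV$, the Hessian of $f(0,\xi)=\log\tr e^{\log M+\xi}$ at $\xi=0$ is the positive definite form $b(\xi)=\int_0^1\tr[M^s\xi M^{1-s}\xi]\dd s$. Hence, for $\xi\in\cV$, both $f$ and
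\[
\alpha^2\partial_\alpha\varphi_\alpha=\tr[\xi\,\nabla_\xi f]-f-u\,\partial_uf
\]
equal $\frac12b(\xi)+O\big((u+|\xi|)|\xi|^2\big)$. This proves the first line of \eqref{phi}. The gradient of $X\mapsto\varphi_\alpha(e^X)$ is $\nabla_\xi f=M+O(|\xi|)$, and the differential of the logarithm at $A$ is the identity plus $O(|X|)$. This proves the second line.

Let $\Gamma=G\otimes G$ and $\Gamma_U=U\Gamma U^*$. Since $M\otimes M$ commutes with each $U$ and $\cQ$ is self-adjoint, \eqref{grad} gives
\[
\tr[G^\alpha]^2\,\Lambda(A,\nabla\varphi_\alpha)=\tr[\Gamma^{\alpha-1}(\cQ-1)\Gamma]=-\frac12\int\tr[(\Gamma^{\alpha-1}-\Gamma_U^{\alpha-1})(\Gamma-\Gamma_U)]\dd\nu .
\]
The spectrum of $\Gamma$ lies in a fixed compact subset of $(0,\infty)$, on which $(x^{\alpha-1}-y^{\alpha-1})(x-y)\ge c(x-y)^2$. Expanding in eigenbases of $\Gamma$ and $\Gamma_U$, we see that the integrand is at least
\[
c|\Gamma-\Gamma_U|^2\ge c'|e^{\widehat X}-Ue^{\widehat X}U^*|^2\ge c''|\widehat X-U\widehat XU^*|^2 .
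\]
The quadratic form $\int|\widehat X-U\widehat XU^*|^2\dd\nu$ on $\cV$ has null space $\cI\cap\cV$. This proves \eqref{diss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
Put $g(t)=|\rho(t)-M|$, which is integrable by Theorem~\ref{conv}. For $t\ge T$ define
\[
\Phi_t(A)=\varphi_{\alpha(t)}(A)+\tr[(\rho(t)-M)\log A],\qquad\alpha(t)=\alpha_1\exp\Big(L\int_T^tg(s)\dd s\Big).
\]
We choose $L$, $T$ and $\alpha_1$ in this order.

\smallskip
{\em Choice of $L$.} Let $\alpha=\alpha(t)$ and $A=e^X$ be as in Lemma~\ref{norms}. Then $\nabla\Phi_t=\nabla\varphi_\alpha+\rho-M+O(g|X|)$. By \eqref{phi},
\[
\nabla\Phi_t\otimes\nabla\Phi_t-\nabla\varphi_\alpha\otimes\nabla\varphi_\alpha=\rho\otimes\rho-M\otimes M+O(\alpha g|X|).
\]
Also $B(A)=(\cQ-1)\widehat X+O(|X|^2)$. By \eqref{weak} and $\cQ(M\otimes M)=M\otimes M$,
\[
\Lambda(A,\nabla\Phi_t)\le\Lambda(A,\nabla\varphi_\alpha)+\tr[\rho'X]+C_2\alpha g|X|^2,
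\]
where $C_2$ depends only on $M$. On the other hand, $\partial_t\Phi_t\ge\tr[\rho'X]+c_0L\alpha g|X|^2$. With $L=C_2/c_0$ we obtain
\begin{equation}\label{super2}
\Lambda(A,\nabla\Phi_t)-\partial_t\Phi_t\le\Lambda(A,\nabla\varphi_\alpha).
\end{equation}

{\em Choice of $T$ and $\alpha_1$.} Let $\theta=c_0\delta/4$, and take $T_0$ and $r_0$ from Lemma~\ref{bdry}. Choose $T\ge T_0$ so that $g\le\theta$ on $[T,\infty)$ and $L\int_T^\infty g\le\log2$. Then $\alpha_1\le\alpha(t)\le2\alpha_1$. By Lemma~\ref{finite}{\it (i)} there is a $K'$ such that
\[
\log Z_T(e^X)\le K'+N\big(\tr[\rho(T)X]+K'|X|^2\big)\qquad\text{for }|X|\le\tfrac14 .
\]
Choose $\alpha_1\ge\max(\alpha_0,K'/c_0)$ so large that $r_1:=\delta/(2\alpha_1)\le\min(r_0,\frac14)$. Lemma~\ref{norms} now applies on the ball $\cB=\{X\in\cV:|X|\le r_1\}$ for all $t\ge T$. The first two derivatives of $\Phi_t$ in $A$ are bounded there, uniformly in $t$.

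\smallskip
{\em The comparison.} Let $w_t(X)=\log Z_t(e^X)-N\Phi_t(e^X)$. By the choice of $\alpha_1$, $w_T\le K'$ on $\cB$. On $\partial\cB$,
\[
\Phi_t\ge c_0\alpha_1r_1^2-\theta r_1=\theta r_1 .
\]
By Lemma~\ref{bdry} there is thus an $a\ge K'$, independent of $N$, such that $w_t\le a$ on $\partial\cB$ for all $t\ge T$.

For $X\in\cI\cap\cB$, the number $Z_t(e^X)$ is constant in $t$, $\tr[(\rho(t)-M)X]=0$, and $\varphi_{\alpha(t)}(e^X)$ is nondecreasing. So $w_t\le a$ on $\cI\cap\cB$ as well. The function $w_t$ is Lipschitz on $\cB$ with a constant $C_3N$, by the formula for $\nabla\log Z$ in the proof of Lemma~\ref{touch}. Projecting $X$ onto $\cI\cap\cV$, we get
\begin{equation}\label{lip}
w_t(X)\le a+C_3N[X]\qquad\text{on }\cB .
\end{equation}

Suppose that $\max_\cB w_t>a$. Then any maximizer $X$ is interior. Since $w_t$ is unchanged when a multiple of $\one$ is added to $X$, the operator $e^X$ is a local maximizer of $\log Z_t-N\Phi_t$ among all self-adjoint operators. Lemma~\ref{touch}, together with \eqref{Bsmall}, \eqref{diss} and \eqref{super2}, gives
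\[
\partial_tw_t(X)\le-cN[X]^2+C_4[X].
\]
By \eqref{lip}, this is negative if $w_t(X)>a+C_3C_4/c$. Hence $w_t\le a+C_3C_4/c$ on $\cB$ for all $t\ge T$.

\smallskip
{\em Conclusion.} For $t\ge T$ and $X\in\cB$ we have shown that
\[
\log Z_t(e^X)\le C+N\big(\tr[\rho(t)X]+C|X|^2\big).
\]
Adding multiples of $\one$ extends this to all small self-adjoint $X$. Replacing $X$ by $\log(\one+X)$ then gives \eqref{subg} for small $X$ and all $t\ge T$, with a single constant. Lemma~\ref{finite}{\it (i)} gives the same for $t\le T$. For $t\ge t_0$ we have $|X|^2\le C\tr[\rho(t)X^2]$, by Lemma~\ref{pers} and continuity, so \eqref{genbd} holds. The times $t\le t_0$ are covered by Lemma~\ref{finite}{\it (ii)}.
\end{proof}

\subsection{From the generating function to the marginals}

Fix $t$, and write $\rho=\rho(t)$, $\varrho=\varrho_N(t)$ and $Z=Z_t$. The {\em correlation errors} of \cite{PPS} are the operators $E_m$ on $\cH_m$ defined by
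\[
\tr[E_m(X_1\otimes\dots\otimes X_m)]=\tr\Big[\varrho^{(m)}\bigotimes_{i=1}^m\big(X_i-\tr[\rho X_i]\one\big)\Big].
\]
Each $E_m$ is symmetric, and its partial trace over any one factor vanishes. Splitting each $X_i$ into its mean and its centered part gives
\begin{equation}\label{expand}
\varrho^{(k)}-\rho^{\otimes k}=\sum_{m=1}^k\Delta_{k,m},\qquad\Delta_{k,m}=\sum_{J\subset\{1,\dots,k\},\ \#J=m}(E_m)_J\otimes\rho^{\otimes J^c}.
\end{equation}
Applying the triangle inequality to the sum over $J$ would produce the factor $k^2$ of \eqref{pps}. We estimate this sum as a whole.

\begin{lm}\label{levels}
For all $t\ge0$ and $1\le m\le k\le N$, we have $\|\Delta_{k,m}\|_1\le(Ck/N)^{m/2}$, with $C$ independent of $m$.
\end{lm}

\begin{proof}
Let $\eta=m/k$. On the space of self-adjoint $X$ with $\tr[\rho X]=0$, which has dimension $n=d^2-1$, use the Euclidean norm $\|X\|_\eta^2=\tr[(\rho+\eta\one)X^2]$. For $X$ in this space and $z\in\mathbb C$,
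\[
Z(\one+zX)=1+\sum_{l=1}^N\binom Nl z^l\,\tr[E_lX^{\otimes l}].
\]
On operators that are diagonal in an eigenbasis of $X$, $Z$ is a polynomial in the diagonal entries with nonnegative coefficients. Also $|1+zx|\le1+x\re z+\frac12|z|^2x^2$ for real $x$. If $|z||X|\le r/2$, Theorem~\ref{gen} therefore gives
\[
|Z(\one+zX)|\le Z\big(\one+X\re z+\tfrac12|z|^2X^2\big)\le\exp\big(C+CN|z|^2\tr[\rho X^2]\big).
\]
If $\|X\|_\eta\le1$, then $|X|\le\sqrt{N/m}$, so we may take $|z|=\frac r2\sqrt{m/N}$. Cauchy's estimate and the bound $\binom Nm\ge(N/m)^m$ yield
\begin{equation}\label{Em}
|\tr[E_mX^{\otimes m}]|\le(Cm/N)^{m/2}\qquad\text{for }\|X\|_\eta\le1 .
\end{equation}

Let $X_1,\dots,X_n$ be an orthonormal basis for $\|\cdot\|_\eta$. Let $Y_1,\dots,Y_n$ be the traceless self-adjoint operators with $\tr[X_aY_b]=\delta_{ab}$. Then
\[
E_m=\sum c_{a_1\dots a_m}Y_{a_1}\otimes\dots\otimes Y_{a_m},\qquad c_{a_1\dots a_m}=\tr[E_m(X_{a_1}\otimes\dots\otimes X_{a_m})].
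\]
The coefficients are symmetric. Polarization costs at most a factor $m^m/m!\le e^m$, so they obey the bound in \eqref{Em} with a larger $C$. Put $Y(z)=\sum z_aY_a$ for $z\in\mathbb C^n$. Then
\begin{equation}\label{coef}
\Delta_{k,m}=\sum_{a_1\le\dots\le a_m}c_{a_1\dots a_m}\cdot\big(\text{coefficient of }z_{a_1}\cdots z_{a_m}\text{ in }(\rho+Y(z))^{\otimes k}\big).
\end{equation}

We claim that
\begin{equation}\label{trnorm}
\|\rho+Y(z)\|_1\le1+C\eta\qquad\text{if }|z_1|=\dots=|z_n|=\sqrt\eta .
\end{equation}
Let $V$ be unitary, and write $V=\one-\Xi_1-i\Xi_2$ with $\Xi_1,\Xi_2$ self-adjoint. Then $\Xi_1^2+\Xi_2^2=2\Xi_1$. With $s=\tr[\rho(\Xi_1^2+\Xi_2^2)]$ we thus have $\re\tr[V\rho]=1-s/2$. Since $Y(z)$ is traceless,
\[
|\tr[\Xi_jY(z)]|\le\sqrt{n\eta}\;\big\|\Xi_j-\tr[\rho\,\Xi_j]\one\big\|_\eta\le C\sqrt{\eta(s+\eta)} .
\]
Hence
\[
\re\tr[V(\rho+Y(z))]\le1-\frac s2+C\sqrt{\eta(s+\eta)}\le1+C'\eta .
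\]
Taking the supremum over $V$ proves \eqref{trnorm}.

By \eqref{trnorm} and Cauchy's estimate, each of the operator coefficients in \eqref{coef} has trace norm at most $\eta^{-m/2}(1+C\eta)^k\le(k/m)^{m/2}e^{Cm}$. There are at most $n^m$ terms, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only the term $m=1$ of \eqref{expand} needs a better bound. Taking a partial trace in the QKME gives $\frac{\rm d}{{\rm d}t}\varrho^{(1)}=2(\tr_2[\cQ\varrho^{(2)}]-\varrho^{(1)})$. By \eqref{expand} with $k=2$, the operator $E_1=\varrho^{(1)}-\rho$ satisfies
\[
E_1'=2(\rho\star E_1+E_1\star\rho-E_1)+2\tr_2[\cQ E_2],\qquad E_1(0)=0 .
\]
The conservation laws give $E_1(t)\in\cI^\perp$. Lemma~\ref{levels} gives $\|E_2\|_1=\|\Delta_{2,2}\|_1\le C/N$. Apply Lemma~\ref{lin} with $a(t)=C|\rho(t)-M|$ and $b=C/N$. We find that $\|E_1(t)\|_1\le C/N$ for all $t$, and so $\|\Delta_{k,1}\|_1\le Ck/N$.

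If $k/N$ is smaller than a suitable constant, Lemma~\ref{levels} shows that the terms with $m\ge2$ also sum to at most $Ck/N$. Otherwise \eqref{mainbd} holds because its left side is at most $2$.
\end{proof}

\begin{exam}[The order $k/N$ is optimal]\label{sharp}
Let $\cH=\mathbb C^2$ and $h={\rm diag}(0,1)$. Let $\nu$ be Haar measure on the group of unitaries commuting with $\widehat h$. This specification is ergodic, and $\cQ(\sigma\otimes\tilde\sigma)=\frac14\one$ whenever all the diagonal entries of $\sigma$ and $\tilde\sigma$ equal $\frac12$. Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\rho_0=\frac12(\one+X)$. Then $\rho(t)=\frac12(\one+e^{-2t}X)$.

In the QKME each pair collides at rate $2/(N-1)$. Given the list of pairs that have collided, the state is a product. Its factors are $\rho_0$ for the particles that have not collided and $\frac12\one$ for the others. One given particle belongs to $N-1$ pairs, and two given particles belong to $2N-3$ pairs. Hence
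\[
E_1=0,\qquad E_2=\frac\kappa4\,X\otimes X,\qquad\kappa=e^{-4t}\big(e^{2t/(N-1)}-1\big).
\]
Take $t=1$, so that $\kappa\ge c/N$. For $k\ge2$ let $V=e^{i\theta X}$ with $\theta=k^{-1/2}$. Then
\[
|\tr[\Delta_{k,2}V^{\otimes k}]|\ge\binom k2\kappa\,\sin^2\theta\,\cos^{k-2}\theta\ge c\,\frac kN .
\]
For small $k/N$, the terms with $m\ge3$ in \eqref{expand} contribute $O((k/N)^{3/2})$, by Lemma~\ref{levels}. Therefore
\[
\|\varrho_N^{(k)}(1)-\rho(1)^{\otimes k}\|_1\ge c\,\frac kN
\]
for $2\le k\le c'N$. The left side is nondecreasing in $k$, and it equals $\kappa$ for $k=2$. So the inequality holds for all $2\le k\le N$ with a smaller $c$.
\end{exam}

\section{The limits of uniformity in time}

\subsection{General chaotic data}

We no longer assume that $\rho(t)>0$ or that the initial data are products.

\begin{lm}\label{entropic}
Let $\{\varrho_N\}$ be $\rho_0$-chaotic. Then $\varrho_N^{(k)}(t)\to\rho(t)^{\otimes k}$ uniformly on bounded time intervals, and for each $t$,
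\begin{equation}\label{entch}
\liminf_{N\to\infty}\frac1NS(\varrho_N(t))\ge S(\rho(t)).
\end{equation}
\end{lm}

\begin{proof}
The first statement comes from the argument of Kac and McKean that is used in \cite{CCL}, and which does not need ergodicity. In trace norm,
\[
\frac{\rm d}{{\rm d}t}\varrho_N^{(k)}=2\sum_{i\le k}\tr_{k+1}\big[(\cQ_{i,k+1}-1)\varrho_N^{(k+1)}\big]+O(k^2/N),
\]
and the $\rho^{\otimes k}$ satisfy the same equations without the error term. Put
\[
\delta_k(t)=\limsup_{N\to\infty}\ \sup_{s\le t}\|\varrho_N^{(k)}(s)-\rho(s)^{\otimes k}\|_1\le2 .
\]
If all the $\delta_k$ vanish at $t_1$, then $\delta_k(t)\le4k\int_{t_1}^t\delta_{k+1}$ for $t\ge t_1$. Iterating, we get $\delta_k(t)\le2\binom{k+n-1}n(4(t-t_1))^n$ for every $n$. So the $\delta_k$ vanish for $t<t_1+\frac14$, and hence for all $t$.

Now apply Lemma~\ref{definetti}{\it (i)} to $\varrho_N(t)$ and $\rho(t)$, and put $\bar\tau_N=\tau_N/\tr\tau_N$. Since $\|\varrho_N(t)-\bar\tau_N\|_1\to0$, Fannes' inequality gives $S(\varrho_N(t))=S(\bar\tau_N)+o(N)$. For $p>1$, let $S_p(\sigma)=\frac p{1-p}\log\|\sigma\|_p$ be the R\'enyi entropy. By \eqref{tau} and the triangle inequality for $\|\cdot\|_p$,
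\[
S(\bar\tau_N)\ge S_p(\bar\tau_N)\ge N\min_{\sigma\in\Omega}S_p(\sigma)-O(\log N).
\]
Divide by $N$, and let $N\to\infty$, then $\eps\to0$, and then $p\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Assume {\it (ii)}, and suppose that {\it (i)} fails for some sequence and some $k$. By Lemma~\ref{entropic} and Theorem~\ref{conv}, along a subsequence there are times $t_N\to\infty$ such that $\varrho_N^{(k)}(t_N)\to\omega\ne\rho_\infty^{\otimes k}$. The entropy is nondecreasing along the QKME, since $\cP_{N,t}$ is an average of unitary conjugations. By subadditivity, for fixed $t$ and large $N$,
\[
S(\varrho_N(t))\le S(\varrho_N(t_N))\le\frac NkS(\varrho_N^{(k)}(t_N))+k\log d .
\]
Using \eqref{entch} and then letting $t\to\infty$, we get $S(\omega)\ge kS(\rho_\infty)$. On the other hand, $\omega^{(1)}$ gives the invariants the same expectations as $\rho_0$. Hence
\[
S(\omega)\le kS(\omega^{(1)})\le kS(\fM(\rho_0))=kS(\rho_\infty).
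\]
Equality in both places forces $\omega=\rho_\infty^{\otimes k}$, a contradiction.

Conversely, suppose that $\rho_\infty\ne\fM(\rho_0)$. Then $S(\rho_\infty)<S(\fM(\rho_0))$. For $0<\eta<1$, let $\rho^\eta(t)$ be the solution of the QKBE with
\[
\rho^\eta(0)=(1-\eta)\rho_0+\frac\eta d\one .
\]
By Theorem~\ref{conv} it converges to $M^\eta=\fM(\rho^\eta(0))$. By concavity,
\begin{equation}\label{jump}
S(M^\eta)\ge S\Big((1-\eta)\fM(\rho_0)+\frac\eta d\one\Big)\ge S(\fM(\rho_0))>S(\rho_\infty).
\end{equation}
Thus $\|M^\eta-\rho_\infty\|_1\ge c$, with $c$ independent of $\eta$. Let $C(\eta)$ be the constant of Theorem~\ref{main} for $\rho^\eta(0)$. Let $\eta_N\to0$ so slowly that $C(\eta_N)/N\to0$. The sequence $\varrho_N=\rho^{\eta_N}(0)^{\otimes N}$ is $\rho_0$-chaotic, and
\[
\sup_{t\ge0}\|\varrho_N^{(1)}(t)-\rho(t)\|_1\ge c-\frac{C(\eta_N)}N .
\]
So {\it (i)} fails.
\end{proof}

\subsection{The quantum Cercignani conjecture}\label{cerc}

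\begin{exam}\label{six}
Let $h={\rm diag}(0,1,3,4,5,6)$, with any ergodic collision specification. The invariants are the operators $f(h)$ such that $f(a)+f(b)$ depends only on $a+b$. The relations
\[
3+5=4+4,\qquad4+6=5+5,\qquad0+6=3+3,\qquad0+4=1+3
\]
force $f$ to be affine. Let $\rho_0$ be the projection onto the level $1$. The energy $2$ arises only as $1+1$, so $\rho_0$ is a steady state. However, $\fM(\rho_0)$ is the Gibbs state of mean energy $1$, which is strictly positive. Hence $\rho_\infty\ne\fM(\rho_0)$.
\end{exam}

For a state $\varrho$ on $\cH_N$, let $\varrho_\infty=\lim_{t\to\infty}\cP_{N,t}\varrho$. The quantum analog of Cercignani's conjecture in \cite{CCL} asks for a $c>0$, independent of $N$, such that the entropy production at $\varrho$ is always at least $cS(\varrho\|\varrho_\infty)$.

\begin{cl}
If $\rho_\infty\ne\fM(\rho_0)$ for some $\rho_0$, as in Example~\ref{six}, then there is no such $c$.
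\end{cl}

\begin{proof}
Suppose that there is, and take $\varrho=\rho^\eta(0)^{\otimes N}$. Since $\log\varrho_\infty$ commutes with all collisions, integrating the conjectured inequality gives
\[
S(\varrho_\infty)-S(\cP_{N,t}\varrho)=S(\cP_{N,t}\varrho\,\|\,\varrho_\infty)\le e^{-ct}N\log d .
\]
By \eqref{entch} and the monotonicity of the entropy, $\liminf_NS(\varrho_\infty)/N\ge S(M^\eta)$. By subadditivity, $\limsup_NS(\cP_{N,t}\varrho)/N\le S(\rho^\eta(t))$. Together with \eqref{jump}, these give
\[
S(\fM(\rho_0))-S(\rho^\eta(t))\le e^{-ct}\log d .
\]
Letting $\eta\to0$ and then $t\to\infty$ contradicts $S(\rho_\infty)<S(\fM(\rho_0))$.
\end{proof}

\subsection{Infinitely many energy levels}\label{infsec}

To prove Theorem~\ref{inf} we couple three low levels to a sequence of reservoirs. Each reservoir holds far fewer particles than the previous ones, so it acts much later. Its capacity is so large that it eventually prevails over them. Successive reservoirs push the low levels in opposite directions.

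\begin{proof}[Proof of Theorem~\ref{inf}]
{\em The model.} Let $x_0=0$. Put $x_{j+1}=x_j+1$ if $x_j\le0$, and $x_{j+1}=x_j-\sqrt2$ otherwise. The $x_j$ are distinct and $|x_j|<\sqrt2$. They have the form $x_j=u_j-v_j\sqrt2$ with integers $u_j,v_j\ge0$, and $v_j\to\infty$.

The spectrum of $h$ consists of clusters. Cluster $0$ has the simple levels $-1$, $0$ and $\sqrt2$. For $n\ge1$, cluster $n$ has the levels
\[
e_{n,j}=10^n+(-1)^nx_j,\qquad0\le j\le J_n .
\]
These are simple, except that $e_{n,J_n}$ has multiplicity $g_n$. The integers $J_n,g_n\ge1$ are chosen below.

On the eigenspace of $\widehat h$ with eigenvalue $E$, take the unitaries within operator norm distance $1/(3+E)$ of the identity, with the normalized restriction of Haar measure. The product of these sets and measures over all $E$ is a collision specification, compact in the operator norm. It is ergodic, because a neighborhood of the identity generates the unitary group of each eigenspace.

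Let $\Pi_n$ be the projection onto cluster $n$, and let $\cH^{[n]}$ be the span of clusters $0,\dots,n$. The energy of a pair determines the unordered pair of clusters to which its members belong. So the collisions restrict to an ergodic specification on $\cH^{[n]}$, and each $\Pi_l$, $l\le n$, is an invariant there. Another invariant is the operator $V$ that takes the value $v$ on the level $u+v\sqrt2$, where $u,v\in\mathbb Z$.

For positive masses $m_l$ with $\sum_{l\ge1}m_l\le0.01$, define
\[
\rho_0^{[n]}=\Big(1-\sum_{l=1}^nm_l\Big)|0\rangle\langle0|+\sum_{l=1}^nm_l\,|10^l\rangle\langle10^l|,\qquad\rho_0=\lim_{n\to\infty}\rho_0^{[n]},
\]
where $|e\rangle$ is the eigenvector of the simple level $e$.

\smallskip
{\em The $n$th reservoir.} Suppose that $m_1,\dots,m_n$ and the clusters below $n$ have been chosen. For any $J_n$ and $g_n$, Theorem~\ref{conv} shows that the solution $\rho^{[n]}(t)$ with initial state $\rho_0^{[n]}$ converges to a state $M$ on $\cH^{[n]}$, and that $M\otimes M$ is a function of $\widehat h$. Thus $M=\lambda(h)$, where $\lambda(a)\lambda(b)$ depends only on $a+b$.

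Since $\tr[MV]=\tr[\rho_0^{[n]}V]=0$, and $V$ has one sign on cluster $n$,
\[
v_{J_n}\,g_n\lambda(e_{n,J_n})\le\big\|V|_{\cH^{[n-1]}}\big\|_\infty .
\]
Choose $J_n$ so large that this forces $g_n\lambda(e_{n,J_n})\le m_n/2$, whatever $g_n$ may be. Since $\tr[M\Pi_n]=m_n$, some $j<J_n$ then has $\lambda(e_{n,j})\ge m_n/(2J_n)$.

For each $j<J_n$ there is an $a\in\{-1,\sqrt2\}$ such that
\[
e_{n,j}+0=e_{n,j+1}+a\quad(n\text{ even}),\qquad e_{n,j}+a=e_{n,j+1}+0\quad(n\text{ odd}).
\]
Put $\mu=\lambda(0)$ for even $n$, and $\mu=\min\{\lambda(-1),\lambda(\sqrt2)\}$ for odd $n$. In both cases $\lambda(e_{n,j+1})\ge\mu\lambda(e_{n,j})$, and so
\[
\frac1{g_n}\ge\lambda(e_{n,J_n})\ge\mu^{J_n}\,\frac{m_n}{2J_n}.
\]
Choose $g_n$ so large that this forces $\mu\le0.01$.

For even $n$ we now have $\lambda(0)\le0.01$. For odd $n$ we use the invariant $h-\sum_{l\ge1}10^l\Pi_l$, which has norm $\sqrt2$ and expectation zero. It gives $|\sqrt2\,\lambda(\sqrt2)-\lambda(-1)|\le0.01\sqrt2$. Hence $\lambda(-1)+\lambda(\sqrt2)\le0.04$, and $\lambda(0)\ge0.95$.

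\smallskip
{\em Separation of time scales.} Start with $T_0=0$. At stage $n$, first choose
\[
0<m_n\le\min\Big\{\frac{2^{-n}e^{-2T_{n-1}}}{200},\ e^{-100^n}\Big\}.
\]
Then choose $J_n$ and $g_n$ as above. Finally choose $T_n\ge T_{n-1}+1$ with $\|\rho^{[n]}(T_n)-M\|_1\le0.01$. The second bound on $m_n$ makes $\tr[\rho_0e^{\beta h}]$ finite for every $\beta$.

Since $\|A\star B\|_1\le\|A\|_1\|B\|_1$, Gronwall's inequality gives
\[
\|\rho(T_n)-\rho^{[n]}(T_n)\|_1\le e^{2T_n}\|\rho_0-\rho_0^{[n]}\|_1=2e^{2T_n}\sum_{l>n}m_l\le0.01 .
\]
Thus $\langle0|\rho(T_n)|0\rangle$ is at most $0.03$ for even $n$ and at least $0.93$ for odd $n$. In particular, $\rho(t)$ has no limit.

For fixed $N$, the state $\rho_0^{\otimes N}$ is a trace norm convergent sum of blocks, one on each eigenspace of the total energy. These eigenspaces are finite dimensional and invariant under the collisions, and $\cL_N$ is self-adjoint and nonpositive on the operators on each of them. So $\cP_{N,t}\rho_0^{\otimes N}$ converges in trace norm as $t\to\infty$. Testing against $2|0\rangle\langle0|-\one$, whose expectation in $\rho(T_n)$ oscillates by at least $1.8$, gives the lower bound $9/10$.
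\end{proof}

Two questions remain open. The constants in Theorems~\ref{main} and~\ref{conv} depend on $\rho_0$ and on the collisions, and our proof does not make them explicit, since Lemma~\ref{pers} rests on compactness. Also, the Hamiltonian of Theorem~\ref{inf} has very large degeneracies. We do not know which conditions on an infinite spectrum guarantee uniformity in time for all ergodic collisions.

\end{document}
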